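\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\Qb}{{\overline{\mathbb Q}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\wA}{\widetilde A}
\newcommand{\dR}{{\rm dR}}
\newcommand{\Gr}{{\rm Gr}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Cl}{Cl}
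\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{trdeg}

\title[The period conjecture over transcendental fields]{The Grothendieck period conjecture for hyperk\"ahler varieties over transcendental fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bost and Charles proved the Grothendieck period conjecture over $\Qb$ for divisors on hyperk\"ahler varieties with $b_2\geq4$, and for cycles of codimension $2$ on cubic fourfolds. We extend their theorem to algebraically closed subfields $K$ of $\C$ of positive transcendence degree. Let $r$ be the rank of the transcendental part of the cohomology, $F$ its field of endomorphisms, and $F^+$ the maximal totally real subfield of $F$.

Over every $K$ of transcendence degree one, and for $r\geq3$, the conjecture holds if $F\neq\Q$ and fails by at most one dimension if $F=\Q$. For all but countably many complex varieties of these types with $r\neq4$, it holds over every field of definition of transcendence degree at most $r-[F^+:\Q]$, and this bound is optimal. Whatever $r$ is, it holds over a minimal field of definition, with at most countably many exceptions. For arbitrary smooth projective varieties, Grothendieck classes over $K$ come from $\Qb$ when $K$ has transcendence degree at most two and avoids a fixed countable set of transcendental numbers.
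\end{abstract}

\maketitle

All base fields in this article are algebraically closed subfields of $\C$. Transcendence degrees are taken over $\Q$ unless another field is indicated.

The class of an algebraic cycle on a variety over such a field $K$ is rational twice: over $K$ in de Rham cohomology, and over $\Q$ in Betti cohomology. The period conjecture, in the form studied by Bost and Charles \cite{BC}, is the converse for $K=\Qb$. For $K=\C$ the converse is false, since the first condition is empty. We ask how large $K$ can be before it breaks down. In particular we ask whether it holds over the smallest fields over which a given complex variety is defined.

\section{Introduction}

\subsection{The assertion $GPC^k(X/K)$}\label{notation}

Let $X$ be a smooth projective variety over $K$. We write $H^j(X,\Q(k))$ for the Betti cohomology of $X(\C)$ with coefficients in $(2\pi i)^k\Q$. The \emph{Grothendieck classes} of $X$ over $K$ are the elements of
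$$H^{2k}_\Gr(X/K):=H^{2k}_\dR(X/K)\cap H^{2k}(X,\Q(k))\subset H^{2k}(X,\C).$$
We use the same term in direct sums and tensor products of cohomology groups. We say that $GPC^k(X/K)$ holds if the cycle map $Z^k(X)_\Q\to H^{2k}_\Gr(X/K)$ is onto. Since $K$ is algebraically closed, cycles on $X$ and on $X_\C$ have the same classes.

We call $X$ \emph{of $K3$ type} if it is a hyperk\"ahler variety with $b_2\geq4$, in which case we put $k=1$, or a smooth cubic fourfold, in which case we put $k=2$. The Hodge structure $H:=H^{2k}(X,\Q(k))$ is then the sum of its space of Hodge classes and of a simple Hodge structure $T$. The endomorphisms of $T$ form a field $F$, which is totally real or CM. Let $F^+$ be its maximal totally real subfield, and put
$$r:=\dim_\Q T,\qquad m:=\dim_FT,\qquad
c(X):=\begin{cases}r-[F^+:\Q]&\text{if }r\neq4,\\ 2&\text{if }r=4.\end{cases}$$
A \emph{minimal field of definition} of a complex variety is an algebraically closed field of least transcendence degree over which it has a model.

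\subsection{Earlier work and summary of the results}

Bost \cite{Bo} proved $GPC^1(X/\Qb)$ for abelian varieties. Bost and Charles showed that this assertion is stable under products, and proved $GPC^k(X/\Qb)$ for $X$ of $K3$ type \cite[Corollary 3.10 and Theorem 5.6]{BC}. Cases of higher codimension are treated by Kreutz, Shen and Vial \cite{KSV}, Kahn \cite{Ka} and Ji \cite{Ji}.

Two recent preprints of OpenAI \cite{OA1,OA2} announce much more over $\Qb$. We follow the accounts in \cite[\S8.1]{Di} and \cite[\S4.2]{Xi}, and retain the following consequence.
\begin{itemize}
\item[(P)] \emph{For every smooth projective $X$ over $\Qb$, the $\Qb$-Zariski closure of the comparison isomorphism of $H^\bullet(X)$ contains its orbit under the Mumford--Tate group $\MT(X)$.}
\end{itemize}
This implies $GPC^1(X/\Qb)$ for all $X$. Our concern is with varieties whose moduli are transcendental, to which (P) does not apply. We treat (P) as a hypothesis and use it only in \S\ref{andre}. Items 1 to 4 below do not depend on it.

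\smallskip
{\bf 1.} \emph{Every field of transcendence degree one} (Theorem \ref{degone}). Let $X$ be of $K3$ type over $K$, with $\trdeg K\leq1$ and $r\geq3$. The cokernel of the cycle map has dimension at most one, and $GPC^k(X/K)$ holds if $F\neq\Q$. For $r=2$, the assertion fails over exactly one such field.

\smallskip
The next results involve a canonical countable algebraically closed field $\cE\subset\C$, all of whose elements are computable numbers. Only countably many complex varieties have a model over $\cE$.

\smallskip
{\bf 2.} \emph{The optimal transcendence degree} (Theorem \ref{sharp}). Let $X$ be a complex variety of $K3$ type with no model over $\cE$. Then $GPC^k(X/K)$ holds for \emph{every} field of definition $K$ with $\trdeg K\leq c(X)$. For $r\neq4$ this bound cannot be raised. For a $K3$ surface of Picard number one with $F=\Q$, it is $20$.

\smallskip
{\bf 3.} \emph{Minimal fields of definition} (Corollary \ref{minimal}). With at most countably many exceptions, a complex variety of $K3$ type satisfies $GPC^k$ over its minimal fields of definition. If $X$ has no model over $\cE$, $F$ is totally real and $m\neq4$, then the Grothendieck classes over such a field, in all codimensions and on all powers of $X$, are Hodge classes. The first statement is false for abelian varieties (Proposition \ref{examples}).

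\smallskip
{\bf 4.} \emph{Arbitrary varieties} (Theorem \ref{descent}). If $K\cap\cE=\Qb$ and $\trdeg K\leq2$, every Grothendieck class over $K$ is a parallel transport of one over $\Qb$. So over $K$, $GPC^1$ holds for products of curves, abelian varieties and hyperk\"ahler varieties with $b_2\geq4$, and $GPC^2$ holds for cubic fourfolds. The bound $2$ is optimal.

\smallskip
{\bf 5.} \emph{Andr\'e's inequality} (Theorem \ref{gen}). Assume (P). If $K\cap\cE=\Qb$, then for every smooth projective $X$ over $K$, the field generated by $K$ and the periods of $X$ has transcendence degree at least $\dim\MT(X)$.

\smallskip
One would like item 3 without exceptions, as predicted by Andr\'e's generalized period conjecture \cite[23.4]{An04}. We do not prove this. In transcendence degree one, the case left open is that where $F=\Q$ and $X$ has a model over $\cE$. It contains the following question: can an elliptic curve with transcendental invariant, over a field $K$ of transcendence degree one, have both quotients $\eta_1/\omega_1$ and $\eta_2/\omega_2$ of quasi-periods by basic periods in $K$?

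\subsection{Plan of the article}

Section 2 proves the transcendence theorem behind item 1. It belongs to the line of work of Chudnovsky \cite{Ch} and Grinspan \cite{Gr} on algebraic independence of periods and quasi-periods.

Section 3 constructs $\cE$ and bounds the monodromy orbit of a Grothendieck class. The idea of confining exceptions to a countable field by functional transcendence comes from Kirby's work on Schanuel's conjecture \cite{Ki}; see \cite{Et} for the modular function. The functional statement we need is a variant of the Ax--Schanuel theorems of \cite{BCFN} and \cite{BT}, and we prove it directly.

Section 4 treats varieties of $K3$ type, and Section 5 arbitrary varieties.

\section{Transcendence and periods of abelian varieties in transcendence degree one}

\subsection{Statement, and three classical tools}

If $A$ is an abelian variety over $K$, we denote by $\wA$ its universal vector extension. Then $\Lie\wA$ is the first de Rham homology group of $A$, and $\Lie\wA_\C=H_1(A,\C)$.

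\begin{theorem}\label{trans}
Let $A$ be an abelian variety over a field $K$ with $\trdeg K\leq1$. Let $W$ be a subspace of $H_1(A,\Q)$ such that $W_\C\subset\Lie\wA_\C$ is defined over $K$. If $B$ is the smallest abelian subvariety of $A$ with $W\subset H_1(B,\Q)$, then $\dim W\geq\dim B$.
\end{theorem}

The periods in $W$ are not assumed to be $K$-rational, and $A$ need not be defined over $\Qb$. Equality occurs for a line in the homology of an elliptic curve over $\Qb$, with $K=\overline{\Q(\eta/\omega)}$.

We write $|\psi|_R$ for the maximum of $|\psi|$ on the polydisc of radius $R$.

\begin{lemma}[{\cite[Proposition 4.7]{Wa}}]\label{schwarz}
Let $\psi$ be an entire function on $\C^h$ and let $p,n\geq1$ be integers. If $\partial^J\psi$ vanishes on $\{1,\dots,n\}^h$ whenever all entries of $J$ are $<p$, then $|\psi|_n\leq3^{-pn}|\psi|_{3\cdot18^hn}$.
\end{lemma}

\begin{lemma}[{\cite[Th\'eor\`eme 3.2]{RW}}]\label{approx}
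Let $t\in\C$ be transcendental. For infinitely many $d$ there is an algebraic number $t'$ of degree $d$ and absolute logarithmic height at most $10^7$ such that $|t-t'|\leq\exp(-d^2)$.
\end{lemma}

Let $\G$ be a connected commutative complex algebraic group of dimension $n$, with a fixed projective embedding of an equivariant compactification. Fix a basis $\partial_1,\dots,\partial_n$ of $\Lie\G$ and an integer $h\leq n$. We split multi-indices as $J=(J',J'')\in\N^h\times\N^{n-h}$.

\begin{lemma}[Philippon \cite{Ph86,Ph96}]\label{zero}
There is a constant $C$ with the following property. Let $\Sigma\subset\G$ be a finite subgroup, let $L,M_1,M_2\geq1$ be integers, and let $P$ be a form of degree $L$ that is not identically zero on $\G$. Suppose that $\partial^JP$ vanishes on $\Sigma$ whenever $|J'|\leq nM_1$ and $|J''|\leq nM_2$. Then there is a connected algebraic subgroup $\G'$, of codimension $b\geq1$, such that
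$$\#\bigl((\Sigma+\G')/\G'\bigr)\cdot M_1^{a}M_2^{b-a}\leq CL^b,$$
where $a$ is the rank of $\partial_1,\dots,\partial_h$ modulo $\Lie\G'$.
\end{lemma}

The best known version has a single order of vanishing, so we recall how the proof gives this one. Let $Y_j$ be the set of $x$ such that $\partial^JP$ vanishes on $x+\Sigma$ for $|J'|\leq jM_1$ and $|J''|\leq jM_2$. Since $Y_0\neq\G$ and $0\in Y_n$, we have $\dim Y_j=\dim Y_{j+1}$ for some $j<n$. Let $Y$ be a component of $Y_{j+1}$ of that dimension, and $\G'$ the identity component of its stabilizer.

The set $\{x:x+Y\subset Y_j\}$ is a finite union of cosets of $\G'$. It is cut out by the forms of degree $O(L)$ that represent $x\mapsto\partial^JP(x+y)$, for $y\in Y+\Sigma$ and $J$ as above. The derivatives of these forms of orders at most $(M_1,M_2)$ vanish on $\Sigma+\G'$. Each coset in $\Sigma+\G'$ thus has multiplicity at least $M_1^aM_2^{b-a}/b!$, and the B\'ezout inequality \cite[Proposition 3.3]{Ph86} gives the bound.

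\subsection{Proof of Theorem \ref{trans}}

We construct an element of $K$ that is very small, together with many of its derivatives with respect to a transcendental parameter. That such derivatives strengthen Gel'fond's criterion is the principle of Laurent and Roy \cite{LR}. Our auxiliary functions have large degree on the fibres of $\wA\to A$ but only a simple pole along a theta divisor, like those of Hodge--Arakelov theory \cite{Mo}.

\subsubsection{Reductions}
We may assume that $\trdeg K=1$ and $B=A$. Suppose that $\dim W<\dim A$. The image $W''$ of $W$ in the homology of any nonzero quotient $A''$ of $A$ is nonzero, and $W''_\C$ is defined over $K$. Replace $A$ by a quotient that minimizes $\dim W''/\dim A''$, and then by an isogenous principally polarized variety. With $g=\dim A$ and $h=\dim W$, we now have $0<h<g$ and
\begin{equation}\label{stable}
\dim W''\geq\frac hg\dim A''\quad\text{for every quotient }A''.
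\end{equation}
Put $\sigma:=(g-h)/(2g-h)$, so that $0<\sigma<1$.

\subsubsection{Functions on $\wA$}
Let $\Theta$ be a symmetric theta divisor that does not contain $0$, and $\vartheta$ the canonical section of $\cO(\Theta)$. We use the same letters for their pull-backs to $\wA$. The Atiyah class of $\cO(\Theta)$ is nondegenerate, so $\wA\to A$ is the bundle of connections on $\cO(\Theta)$. On $\wA$ this line bundle therefore has a tautological connection $\nabla$. Choose a basis $\partial_1,\dots,\partial_{2g}$ of $\Lie\wA$ whose first $h$ vectors span $W_\C$, and among these vectors choose $\delta_1,\dots,\delta_g$ lifting a basis of $\Lie A$.

These data extend over a finitely generated ring $R\subset K$, with $\Theta$ disjoint from the zero section. Enlarging $R$, we assume that it contains a transcendental number $t$, that $Z:=\operatorname{Spec}R_\Q$ is \'etale over $\operatorname{Spec}\Q[t]$, and that $d/dt$ preserves $R$. We identify a neighbourhood of the point $R\subset\C$ of $Z(\C)$ with a small closed disc $\Delta$ centred at $t$, with coordinate $z$. For $z\in\Delta$ we have the usual description
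\begin{equation}\label{unif}
\wA_z(\C)=\{(u,v)\in\C^g\times\C^g\}\big/\{(n_1+\tau(z)n_2,\,2\pi i\,n_2):n_1,n_2\in\Z^g\},
\end{equation}
in which $\vartheta$ is a Riemann theta function $\vartheta(u,\tau(z))$ with characteristic, and $\nabla=d+v\cdot du$.

For $I\in\N^g$ put
$$f_I:=\vartheta^{-1}\nabla_{\delta_1}^{i_1}\cdots\nabla_{\delta_g}^{i_g}\vartheta.$$
This function is regular off $\Theta$ and has at most a simple pole along $\Theta$. It is a polynomial in $v$ whose leading term is the monomial of exponent $I$ in $g$ independent linear forms. Hence the $f_I$ are linearly independent over $K$.

Say that an element of $R$ has \emph{size} $O(L)$ if it is a polynomial in fixed generators of $R$, of degree $O(L)$, with integer coefficients bounded by $\exp(O(L\log L))$. The coordinate ring of the affine $R$-scheme $\wA\setminus\Theta$ is finitely generated over $\Z$. It is stable under the $\partial_i$ and contains the functions $\vartheta^{-1}\nabla_{\delta_j}\vartheta$. The Leibniz rule then shows that $\partial^Jf_I(0)$ has size $O(L)$ when $|I|+|J|=O(L)$.

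\subsubsection{The auxiliary function}
Let $N$ be a large integer, $L=N^2$ and $M=\lfloor\varepsilon L^\sigma\rfloor$, where $\varepsilon>0$ is a small constant. All constants below are independent of $N$. We look for
$$f=\sum_{I\in\{0,\dots,L-1\}^g}p_I(t)f_I,\qquad p_I\in\Z[t],\quad\deg p_I<L,$$
such that the elements $c_J:=\partial^Jf(0)$ of $R$ satisfy
\begin{equation}\label{vanish}
c_J=0\quad\text{for }|J'|<L,\ |J''|<M.
\end{equation}
Expand in a basis of $\operatorname{Frac}R$ over $\Q(t)$ and clear denominators. We obtain $O(L^{h+1}M^{2g-h})=O(\varepsilon^{2g-h}L^{g+1})$ linear equations in $L^{g+1}$ unknowns, with integer coefficients bounded by $\exp(O(L\log L))$. Fix $\varepsilon$ so that there are at most half as many equations as unknowns. Siegel's lemma gives a solution $f\neq0$ in which the $p_I$ have size $O(L)$.

\subsubsection{A nonzero Taylor coefficient}
We claim that
\begin{equation}\label{nonzero}
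c_J\neq0\quad\text{for some $J$ with }|J'|=O(L),\ |J''|\leq M/2.
\end{equation}
Suppose that $c_J=0$ for $|J'|\leq2g\kappa L$ and $|J''|\leq M/2$, where $\kappa\geq1$ is an integer. We must bound $\kappa$.

Compactify $\wA$ as a projective bundle over $A$, with divisor at infinity $D$, and embed it by a very ample divisor $e_1\Theta+e_2D$ with $e_1\geq1$ and $e_2\geq g$. The pull-back $[N]^*(\vartheta f)$ is a section of $\cO(L\Theta+gLD)$. After multiplication by $\vartheta^{(e_1-1)L}$, it is given by a form $P$ of degree $L$. At each point of $\Sigma=\wA[N]$, this form satisfies the vanishing conditions that $f$ satisfies at $0$. Apply Lemma \ref{zero} with $M_1=\kappa L$ and $M_2=\lfloor M/4g\rfloor$, and let $\G'$, $a$, $b$ be as there.

Let $A'$ be the image of $\G'$ in $A$, let $A''=A/A'$ and $g''=\dim A''$. By the universal property, $\G'$ contains $\widetilde{A'}$. So there are surjections $\widetilde{A''}\to\wA/\G'\to A''$, and $g''\geq1$. The image of $\Sigma$ in $\wA/\G'$ has at least $N^{2g''}=L^{g''}$ elements. We have $a\geq1$, because $W''\neq0$ and $H_1(A'',\Q)$ injects into $\Lie A''_\C$. Moreover $b-a$ is the dimension of a quotient of $H_1(A'',\C)/W''_\C$, so \eqref{stable} gives
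$$b-a\leq(2-h/g)\,g''=g''/(1-\sigma).$$
The lemma now yields $\kappa\leq\kappa^aL^{g''-(1-\sigma)(b-a)}=O(1)$. This proves \eqref{nonzero}.

We fix such a $J$ and put $c:=c_J$. It is a nonzero element of $R$ of size $O(L)$, which we view as a function on $\Delta$.

\subsubsection{Smallness}
We show that, for some constant $\eta>0$,
\begin{equation}\label{small}
|c^{(j)}(t)|\leq\exp(-\eta L^2)\quad\text{for }0\leq j<M/2.
\end{equation}
Let $w=(w',w'')\in\C^h\times\C^{2g-h}$ be the coordinates on $\Lie\wA_z$ given by the $\partial_i$. Through \eqref{unif}, the product $\Psi:=\vartheta f$ is a holomorphic function of $(z,w)\in\Delta\times\C^{2g}$. We have $\log|\vartheta|\leq O(1+|w|^2)$. The function $\Psi$ is a combination of the images of $\vartheta$ under at most $gL$ first-order operators whose coefficients are affine in $w$. Cauchy's inequality, with a loss of $1/L$ in the radius for each operator, gives
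\begin{equation}\label{growth}
\log|\Psi(z,w)|\leq O\bigl(|w|^2+L\log(L+|w|)\bigr).
\end{equation}

Let $\gamma\in W\cap H_1(A,\Z)$. It extends to a period $(\gamma'(z),\gamma''(z))$ of $\wA_z$, holomorphic in $z$, and $\gamma''(t)=0$. The equations \eqref{vanish} hold identically in $z$, and $f$ is periodic. Hence the germ of $\Psi$ at $(t,\gamma'(t),0)$ lies in
$$(w'-\gamma'(z))^L+(w''-\gamma''(z))^M\subset(\mathfrak m+\mathfrak n)^L+\mathfrak n^M,$$
where $\mathfrak m=(w'-\gamma'(t))$ and $\mathfrak n=(z-t,w'')$.

Expand $\Psi$ in powers of $z-t$ and $w''$, and let $\psi(w')$ be the coefficient of a monomial of degree $<M$. By the above, $\psi$ vanishes to order at least $L-M\geq L/2$ at every $\gamma'(t)$. It also satisfies \eqref{growth}. After a fixed linear change of coordinates, the points $\gamma'(t)$ form the lattice $\Z^h$. Lemma \ref{schwarz}, with $p=\lfloor L/2h\rfloor$ and $n=\lfloor\lambda L\rfloor$, gives
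$$\log|\psi|_n\leq-\frac{\lambda}{3h}L^2+C_1\lambda^2L^2+O(L\log L),$$
where $C_1$ does not depend on $\lambda$. For a small constant $\lambda>0$ and $N$ large, this is at most $-2\eta L^2$ with $\eta>0$.

Thus every Taylor coefficient of $\Psi$ at $(t,0)$ of degree $<M$ in $(z-t,w'')$ has absolute value at most $\exp(-2\eta L^2)$. Now $f=\Psi/\vartheta$, and $1/\vartheta$ is holomorphic near $(t,0)$. Passing from these coefficients to the derivatives $c^{(j)}(t)$ with $j+|J''|<M$ therefore costs a factor $\exp(O(L\log L))$. This proves \eqref{small}.

\subsubsection{Conclusion}
Take $d$ large and $t'$ as in Lemma \ref{approx}, and choose $N$ with $d\leq L^{1-\sigma/2}\leq2d$. The point $t'\in\Delta$ is an algebraic point of $Z$. Its degree lies between $d$ and $O(d)$, and the generators of $R$ take values of bounded height there.

The function $c$ has $O(L)$ zeros on $Z(\Qb)$, counted with multiplicity, and has the same order at conjugate points. Its order $j$ at $t'$ is thus $O(L/d)=O(L^{\sigma/2})$, which is less than $M/4$. The element $c^{(j)}$ of $R$ has size $O(L)$, and Liouville's inequality gives
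$$\log|c^{(j)}(t')|\geq-O(dL\log L)=-o(L^2).$$
On the other hand $|c|\leq\exp(O(L\log L))$ on $\Delta$, so Taylor's formula at $t$ and \eqref{small} give
$$|c^{(j)}(t')|\leq e^{O(L\log L)}\bigl(e^{-\eta L^2}+e^{-d^2M/4}\bigr).$$
Since $d^2M\geq\varepsilon L^2/8$, the two estimates are incompatible for large $d$. \qed

\section{Period-closed fields and monodromy}

\subsection{The monodromy group over a subfield}

Let $X$ be a smooth projective complex variety and $E\subset\C$ an algebraically closed field. A \emph{spread} of $X$ over $E$ consists of a smooth projective morphism $\cX\to S$, where $S$ is a smooth affine $E$-variety, a point $s\in S(\C)$ above the generic point of $S$, and an isomorphism $\cX_s\simeq X$. A model of $X$ over $K\supset E$ is induced by a spread with $E(S)\subset K$.

Let $G(X/E)$ be the identity component of the Zariski closure of the image of $\pi_1(S(\C),s)$ in $GL(H^\bullet(X,\Q))$. It does not depend on the spread. Indeed two spreads are dominated by a third, and a dominant morphism of smooth varieties has image of finite index on fundamental groups. After passing to a finite \'etale cover, we always assume that this Zariski closure is connected. We use three classical facts about $G=G(X/E)$.
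\begin{itemize}
\item[(M1)] It is a semisimple $\Q$-group, and a normal subgroup of the generic Hodge group of the family \cite[4.2]{De71}, \cite[Theorem 1]{An92}.
\item[(M2)] The Gauss--Manin connection has regular singularities \cite{De70}. So in any tensor construction, the complex $G$-invariants have a basis of horizontal algebraic sections defined over $E$.
\item[(M3)] The rational $G$-invariants form a constant variation of Hodge structure \cite[4.1]{De71}.
\end{itemize}

\begin{lemma}\label{orbits}
Let $v$ be a vector in a representation of a connected semisimple complex group $G$. If $v$ is not fixed, then $\dim Gv\geq2$. If moreover all simple factors of $\Lie G$ are isomorphic to $\mathfrak{so}_m$, then $\dim Gv\geq m-2$.
\end{lemma}

\begin{proof}
We may assume that $G$ is almost simple and that the representation is irreducible and nontrivial. The closure of the orbit of $[v]$ in projective space contains the closed orbit $G/P$. Either the orbit of $[v]$ has larger dimension than $G/P$, or $Gv$ is the punctured cone over $G/P$. So $\dim Gv>\dim G/P\geq1$.

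For $\mathfrak{so}_m$, the variety $G/P$ maps onto a component of the variety of isotropic $j$-planes, for some $1\leq j\leq m/2$. Its dimension $j(m-j)-j(j+1)/2$ is concave in $j$, and is at least $m-3$ for $j=1$ and for $j=\lfloor m/2\rfloor$.
\end{proof}

\subsection{The field $\cE$}

A \emph{marked family} over $E$ consists of a smooth projective morphism $\pi:\cX\to S$ to a smooth affine $E$-variety, a finite direct sum $\mathbb V$ of local systems $R^j\pi_*\Q(k)$, and a section $\alpha$, defined over $E$, of the corresponding de Rham bundle $(\cV,\nabla)$. We call $y\in S(\C)$ \emph{rigid} if $\alpha(y)\in\mathbb V_y$ and $\nabla\alpha:T_yS\to\cV_y$ is injective.

\begin{definition}
An algebraically closed field $E\subset\C$ is \emph{period-closed} if the rigid points of all marked families over $E$ are $E$-rational. We denote by $\cE$ the intersection of all period-closed fields.
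\end{definition}

Clearly $\cE$ is itself period-closed.

\begin{lemma}\label{countable}
\begin{enumerate}
\item Every countable subset of $\C$ lies in a countable period-closed field. In particular $\cE$ is countable.
\item If $E$ is period-closed and $X$ is defined over $E$, then $H^j(X,\Q(k))\subset H^j_\dR(X/E)$ for all $j$ and $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a flat rational frame, $\alpha$ is a holomorphic map $a$ on the universal cover of $S(\C)$. Above a rigid point, $a$ is an immersion and takes a rational value. So a marked family has countably many rigid points. A countable field carries countably many marked families. Adjoin the coordinates of all their rigid points, take the algebraic closure, and iterate. The union is period-closed, since each marked family over it is defined at a finite stage.

(2) Take the constant family over the affine space $H^j_\dR(X/E)$, with its tautological section. Every rational class is a rigid point.
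\end{proof}

\begin{remark}\label{computable}
The algebraically closed field of computable complex numbers is period-closed, so it contains $\cE$. Indeed a marked family over it is the fibre, above a computable point, of a marked family over $\Qb$. Locally the period matrix of the latter is a computable function: it solves an algebraic differential system, and its value at an algebraic point is computable \cite{TZ}. A rigid point is then an isolated zero of a computable map, so it is computable.

For example, if $t$ is not computable, then $K=\overline{\Q(t,e^t)}$ satisfies $K\cap\cE=\Qb$. Otherwise $t$ would be a zero of a nonzero computable entire function $P(z,e^z,x)$, with $P$ a rational polynomial and $x\in\cE\setminus\Qb$.
\end{remark}

\subsection{The orbit of a Grothendieck class}

\begin{theorem}\label{orbit}
Let $E$ be period-closed, and let $X$ be a smooth projective variety over a field $K\supsetneq E$. Let $\beta$ be a Grothendieck class over $K$ in a finite direct sum of groups $H^j(X,\Q(k))$. Then
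$$\trdeg_EK\geq\dim\bigl(G(X/E)\beta\bigr)+1.$$
\end{theorem}

We first prove the functional statement.

\begin{lemma}\label{ax}
Let $(\cV,\nabla)$ be a flat algebraic bundle with regular singularities on a smooth connected complex variety $S$. Suppose that its monodromy group $\Gamma\subset GL(V)$ has connected semisimple Zariski closure $G$. Let $\alpha$ be an algebraic section such that $\nabla\alpha:T_S\to\cV$ has constant rank $\rho$, and let $a:\widetilde S\to V$ be its expression in the flat frame on the universal cover. If every rational function on $S$ killed by $\Ker\nabla\alpha$ is constant, then $\dim Ga(y)\leq\rho$ for all $y\in\widetilde S$.
\end{lemma}

\begin{proof}
Let $P\to S$ be the principal $G$-bundle generated by the parallel transports $V\to\cV_y$. It is algebraic. Indeed it is cut out by the condition that $G$-invariant tensors be sent to the corresponding horizontal sections, and these are algebraic by regularity.

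A point $p\in P$ extends to a local horizontal frame. In this frame $\alpha$ is a germ of map to $V$ of constant rank, whose image is a germ $Y_p$ of submanifold of dimension $\rho$. The Taylor coefficients of the map are the iterated covariant derivatives of $\alpha$, read in the frame $p$. So the $n$-jet of $Y_p$ defines an algebraic $G$-equivariant map $j_n$ from $P$ to the variety of $n$-jets of $\rho$-dimensional submanifolds of $V$. Let $Z_n$ be the closure of its image, which is irreducible.

The germ $Y_p$ does not change when $p$ moves horizontally along a leaf of $\Ker\nabla\alpha$. A $G$-invariant rational function on $Z_n$ therefore gives a rational function on $S$ killed by $\Ker\nabla\alpha$, and is constant. By Rosenlicht's theorem, $Z_n$ has a dense open $G$-orbit. By Baire's theorem, there is $p\in P$ with $j_n(p)$ in this orbit for all $n$. Translating by $G$, we may assume that $p$ is a parallel transport. Write $(Y,x)$ for the germ $Y_p$.

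For each $n$, the $n$-jets of $Y$ at the points near $x$ lie in one $G$-orbit. Given $v\in T_xY$, consider the $\xi\in\Lie G$ that move the $n$-jet of $Y$ at $x$, to first order, as the displacement $v$ along $Y$ does. They form a nonempty affine space, which decreases with $n$. Choose $\xi$ in the intersection of these spaces. Then $\xi x=v$, and the normal component of the vector field $\xi$ along $Y$ vanishes to every order at $x$. So $\xi$ is tangent to $Y$, and by analytic continuation it belongs to
$$\mathfrak h:=\{\xi\in\Lie G:\ \xi a(y)\in\operatorname{Im}da_y\text{ for all }y\in\widetilde S\}.$$
Hence $\mathfrak hx=T_xY$.

The space $\mathfrak h$ is stable under $\Gamma$, so it is an ideal. It is thus the Lie algebra of a connected algebraic subgroup $G_1$ of $G$, and $Y$ is the germ of the orbit $G_1x$. It follows that the Zariski closure of $a(\widetilde S)$ has dimension $\rho$. This closure is stable under $\Gamma$, hence under $G$.
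\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Choose a spread with $E(S)\subset K$ and $d:=\dim S\geq1$, such that $\beta=\alpha(s)$ for a section $\alpha$ defined over $E$. Shrinking $S$, we assume that $\nabla\alpha$ has constant rank $\rho$. Along the local leaf $\Lambda$ of $\Ker\nabla\alpha$ through $s$, the section $\alpha$ is horizontal, hence rational.

Choose $\phi:S\to\mathbb A^{d-\rho}$ over $E$ that restricts to a coordinate system on $\Lambda$ at $s$. There are points $y\in\Lambda$ arbitrarily close to $s$ with $\phi(y)\in E^{d-\rho}$. The fibre of $\phi$ through such a $y$ is defined over $E$, smooth at $y$ and transverse to $\Lambda$. So $y$ is a rigid point of the marked family induced on a smooth affine open subset of this fibre, and $y\in S(E)$.

Let $\varphi\in E(S)$ be killed by $\Ker\nabla\alpha$. It is regular at $s$, and $\varphi(s)=\varphi(y)\in E$ for $y$ as above. Since $s$ is generic, $\varphi$ is constant. The same holds in $\C(S)$, because a nonconstant solution would specialize to a nonconstant solution over $E$. In particular $\Ker\nabla\alpha\neq0$, so $\rho\leq d-1$. Lemma \ref{ax} gives $\dim(G(X/E)\beta)\leq\rho$.
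\end{proof}

\subsection{Fields that meet $\cE$ in $\Qb$}

\begin{proposition}\label{same}
Let $X$ be a smooth projective variety over $K$. If $K\cap E=\Qb$, then $G(X/E)=G(X/\Qb)$.
\end{proposition}

\begin{proof}
Write $G'\subset G$ for these groups. Take a spread $(S,s)$ over $\Qb$ with $\Qb(S)\subset K$, and a spread over $E$ that maps to it. The base of the latter is a fibre of a morphism $\pi:S'\to B$ of smooth $\Qb$-varieties, above a point $b\in B(E)$ that is generic over $\Qb$. We may assume that the map to $S$ comes from a dominant morphism $\mu:S'\to S$. After shrinking $B$, the map $\pi$ is a topological fibration with connected fibres. Its homotopy sequence shows that $G'$ is normal in $G$.

Suppose that $G'\neq G$, and let $\mathfrak n$ be the ideal of $\Lie G$ complementary to $\Lie G'$. By (M1), the Hodge group of every fibre normalizes $G$, and it preserves $\mathfrak n$ because it is connected. So $\mathfrak n$ underlies a polarizable variation of Hodge structure on $S_\C$, with an invariant lattice. Its monodromy is infinite, so its period map is not constant. On the fibres of $\pi$ its monodromy is finite, so the period map is constant on them.

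The period map factors through a dominant morphism from $S_\C$ to a quasi-projective variety, followed by a closed immersion \cite[Theorem 1.1]{BBT}. Hence there are $\varphi\in\C(S)\setminus\C$ and $\chi\in\C(B)$ with $\mu^*\varphi=\pi^*\chi$. Specializing the coefficients, we may take both defined over $\Qb$. Then $\varphi(s)=\chi(b)$ is a transcendental element of $K\cap E$, a contradiction.
\end{proof}

\section{Absolute Hodge classes and varieties of $K3$ type}

In this section $X$ is of $K3$ type, and we keep the notation of \S\ref{notation}.

\subsection{The transcendental part}

Fix a polarization $q$ of $T$. We rely on the following results.
\begin{itemize}
\item[(K1)] The Hodge classes in $H$ are algebraic, by the Lefschetz theorem or by \cite{Zu}. The local Torelli theorem holds for $H$, by \cite{Be} or by Griffiths' theorem for hypersurfaces.
\item[(K2)] If $X$ is defined over $K$, there is an abelian variety $A$ over $K$ such that $H_1(A,\Q)$ is the Clifford algebra $\Cl(T)$ with its Kuga--Satake Hodge structure. Multiplication $T\otimes\Cl(T)\to\Cl(T)$ is a morphism of Hodge structures. All Hodge tensors of $H\oplus H_1(A,\Q)$ are absolute Hodge. See \cite[\S\S1.5, 1.7 and 6.2]{An96}; the case of cubics reduces to that of hyperk\"ahler varieties by \cite{BD}.
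\item[(K3)] Write $q=\operatorname{Tr}_{F/\Q}\Phi$, with $\Phi$ symmetric or hermitian over $F$. The Hodge group $\Hg(H)=\Hg(T)$ is $\Res_{F/\Q}SO(T,\Phi)$ if $F$ is totally real, and $\Res_{F^+/\Q}U(T,\Phi)$ if $F$ is CM \cite{Za}. The form $\Phi$ is definite at all real places of $F^+$ except possibly one.
\end{itemize}
Absolute Hodge classes are $K$-rational in de Rham cohomology, and horizontal on a spread \cite[\S2]{De82}. So the tensors in (K2) are Grothendieck classes over $K$. The Hodge tensors of $H$ are also fixed by $G(X/E)$ for every $E$, and by (M3) they remain Hodge at all points of a spread.

\begin{lemma}\label{moduli}
A minimal field of definition of $X$ has transcendence degree at most $m-2$ if $F$ is totally real, and at most $m-1$ if $F$ is CM. In both cases this is at most $c(X)$.
\end{lemma}

\begin{proof}
Take a spread $(S,s)$ over $\Qb$ of least dimension. Near $s$, the line $H^{1,-1}$ stays in one eigenspace of $F$ on $T_\C$, of dimension $m$. If $F$ is totally real, it also lies on a nondegenerate quadric in that eigenspace. If $\dim S$ exceeded the stated bound, the fibre of the local period map through $s$ would have positive dimension. By local Torelli, $\cX_y\simeq X$ for $y$ in this fibre near $s$. Some function in $\Qb[S]$ would be nonconstant on the fibre, and would take an algebraic value at one such $y$. Then $X$ would have a model over a field of transcendence degree less than $\dim S$, which is absurd. The comparison with $c(X)$ is immediate.
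\end{proof}

\subsection{Transcendence degree one}

\begin{theorem}\label{degone}
Let $X$ be of $K3$ type over a field $K$ with $\trdeg K\leq1$.
\begin{enumerate}
\item If $r\geq3$, the cokernel of $Z^k(X)_\Q\to H^{2k}_\Gr(X/K)$ has dimension at most one. If moreover $F\neq\Q$, then $GPC^k(X/K)$ holds.
\item If $r=2$, then $X$ comes from a variety over $\Qb$. There is a transcendental number $\varpi$, depending only on that variety, such that $GPC^k(X/K)$ holds if and only if $\varpi\notin K$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (K1) and (K2), the cokernel is the space $T_\Gr$ of Grothendieck classes in $T$, and this is a vector space over $F$.

(1) It suffices to show that two nonzero elements $\beta_1,\beta_2$ of $T_\Gr$ are proportional over $\Q$. Let $V=\Cl(T)=H_1(A,\Q)$ and
$$W:=\{(x,\beta_1x,\beta_2x):x\in V\}\subset H_1(A^3,\Q).$$
By (K2), $W_\C$ is defined over $K$. Let $W^\sharp$ be the sub-Hodge structure generated by $W$. It is the homology of the abelian subvariety $B$ of Theorem \ref{trans}, so
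$$\dim W^\sharp=2\dim B\leq2\dim W=2\dim V.$$

The triples $(\lambda,t_1,t_2)\in\Q\oplus T^2$ such that $(\lambda x,t_1x,t_2x)\in W^\sharp$ for all $x$ form a sub-Hodge structure, which contains $(1,\beta_1,\beta_2)$. As $T$ has no nonzero Hodge class, it contains both $(1,0,0)$ and the sub-Hodge structure $U\subset T^2$ generated by $(\beta_1,\beta_2)$. Hence $W^\sharp=V\oplus V'$, where $V'\subset V^2$ has dimension at most $\dim V$ and contains $(t_1x,t_2x)$ for all $(t_1,t_2)\in U$ and $x\in V$.

The first projection $U\to T$ is onto, since $T$ is simple. Choose $(t_1,t_2)\in U$ with $t_1$ non-isotropic, hence invertible in $\Cl(T)$. By the bound on its dimension, $V'$ is the graph of left multiplication by $u:=t_2t_1^{-1}$. Therefore $uT\subset T$ and $\beta_2=u\beta_1$.

Under the linear isomorphism $\Cl(T)\simeq\bigwedge T$, we have $u=u_0+u_2$ with $u_0\in\Q$ and $u_2\in\bigwedge^2T$. For $y\in T$, the component of degree three of $uy$ is $u_2\wedge y$. It vanishes for all $y$, and $r\geq3$, so $u_2=0$. Thus $\beta_2=u_0\beta_1$.

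(2) Here $F$ is imaginary quadratic and $m=1$, so $X$ comes from $\Qb$ by Lemma \ref{moduli}. Let $\omega_+,\omega_-$ be an $F$-eigenbasis of the de Rham realization of $T$ over $\Qb$. Write a nonzero $\beta\in T$ as $\varpi\omega_++\varpi'\omega_-$. The vectors $\omega_\pm$ are isotropic and $q(\beta,\beta)\in\Q^\times$, so $\varpi\varpi'\in\Qb^\times$. Since $T=F\beta$, we have $T_\Gr\neq0$ if and only if $\varpi\in K$. By \cite[Theorem 5.6]{BC}, $\varpi\notin\Qb$.
\end{proof}

\subsection{The optimal bound}

\begin{theorem}\label{sharp}
Let $X$ be a complex variety of $K3$ type with no model over $\cE$.
\begin{enumerate}
\item $GPC^k(X/K)$ holds for every model of $X$ over a field $K$ with $\trdeg K\leq c(X)$.
\item If $r\neq4$, then $X$ has a deformation $X'$ with the same $r$ and $F$, and with no model over $\cE$, such that $GPC^k(X'/K)$ fails for some $K$ of transcendence degree $c(X)+1$.
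\end{enumerate}
\end{theorem}

\begin{lemma}\label{bigorbit}
Suppose that $X$ has no model over $\cE$. Then $G=G(X/\cE)$ acts nontrivially on $H$, and $\dim G\beta\geq c(X)$ for every $\beta\in H$ that is not a Hodge class.
\end{lemma}

\begin{proof}
If the action were trivial, the period map of a spread $(S,s)$ over $\cE$ would be constant by (M3). By local Torelli, $X$ would be isomorphic to $\cX_y$ for $y\in S(\cE)$ close to $s$. This is excluded.

The image $G_H$ of $G$ in $GL(H)$ fixes the Hodge tensors, so it lies in $\Hg(H)$. By (M1), it is a nontrivial connected normal $\Q$-subgroup of the derived group of $\Hg(H)$. We may assume that $0\neq\beta\in T$. Then $\beta$ has a nonzero component in every eigenspace of $F$ on $T_\C$. The case $r=4$ follows from Lemma \ref{orbits}, so assume that $r\neq4$, and put $e=[F^+:\Q]$.

Suppose that $F$ is totally real. Then $m\geq3$. If $m\neq4$, the group $\Hg(H)$ is almost simple over $\Q$, so $G_{H,\C}=SO_m^e$. Each nonzero orbit of $SO_m$ in $\C^m$ has dimension $m-1$, and $\dim G\beta=e(m-1)=r-e$. If $m=4$, then $e>1$, so $\Phi$ is definite at some place and $\Phi(\beta,\beta)\neq0$. As $G_H$ is defined over $\Q$, its complexification contains one of the two normal subgroups $SL_2$ of each factor $SO_4$. Such a subgroup acts on $\C^4=M_2(\C)$ by multiplication on one side, and the component of $\beta$ is an invertible matrix. So $\dim G\beta\geq3e=r-e$.

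Suppose that $F$ is CM. Then $m\geq2$ and $G_{H,\C}=SL_m^e$. Each factor acts on a summand $\C^m\oplus(\C^m)^\vee$, where $\beta$ has a component $(v,\ell)$ with $v\neq0$ and $\ell\neq0$. The orbit of $(v,\ell)$ has dimension $2m-1$, unless $m=2$ and $\ell(v)=0$. But if $m=2$, then $e>1$, so $\Phi(\beta,\beta)\neq0$ and $\ell(v)\neq0$. Hence $\dim G\beta=e(2m-1)=r-e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) The field $K$ is not contained in $\cE$. Suppose that $\beta\in H^{2k}_\Gr(X/K)$ is not a Hodge class. Theorem \ref{orbit}, applied over the algebraic closure of $\cE K$, and Lemma \ref{bigorbit} give $\trdeg K\geq c(X)+1$. So all Grothendieck classes in $H$ are Hodge classes, and (K1) concludes.

(2) Take a spread $(S,s)$ of $X$ over $\Qb$. A general linear section gives a smooth curve $C\subset S$ over $\Qb$ whose fundamental group surjects onto that of $S$. Choose $y\in C(\C)\setminus C(\cE)$ and put $X'=\cX_y$. Then $G(X'/\cE)\simeq G(X/\Qb)$ is nontrivial, so $X'$ has no model over $\cE$. The Hodge tensors of $H$ at $s$, and those at $y$, are monodromy invariant. By (M3) they are the same, so $X$ and $X'$ have the same $r$ and $F$.

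Let $K_0=\overline{\Q(y)}$, and let $\beta\neq0$ lie in the transcendental part $T'$ of $X'$. The equations $q(\phi x,x)=q(\phi\beta,\beta)$, for $\phi\in F^+$, define a subvariety of the de Rham realization of $T'$. By (K2) it is defined over $K_0$. It is a product of $[F^+:\Q]$ affine quadrics, of total dimension $c(X)$, and it contains $\beta$. So $\beta$ is a Grothendieck class over a field of transcendence degree at most $c(X)+1$. By (1), equality holds.
\end{proof}

\subsection{Minimal fields of definition}

\begin{corollary}\label{minimal}
Let $X$ be a complex variety of $K3$ type and $K$ a minimal field of definition of $X$.
\begin{enumerate}
\item $GPC^k(X/K)$ holds, except possibly when $X$ is one of the countably many varieties that have a model over $\cE$ but none over $\Qb$. There is no exception with $F\neq\Q$ and $\trdeg K=1$.
\item Suppose that $X$ has no model over $\cE$, that $F$ is totally real and that $m\neq4$. Then $H^{2j}_\Gr(X^n/K)$ consists of Hodge classes for all $j$ and $n$.
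\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $K=\Qb$ this is \cite[Theorem 5.6]{BC}. The rest follows from Lemma \ref{moduli} and Theorems \ref{degone} and \ref{sharp}.

(2) For any variety of $K3$ type, the Hodge group of the total cohomology maps onto $\Hg(H)$ by an isogeny. This is clear for cubics; for hyperk\"ahler varieties see \cite[\S2]{GKLR}. Let $M$ be the Hodge group of $H^\bullet(X,\Q)$, and $M'\supset M$ the generic Hodge group of a spread over $\cE$. The Hodge tensors of $H$ remain Hodge on the spread, so both groups are isogenous to $\Hg(H)$, and $M=M'$. This group is almost simple over $\Q$. By (M1) and Lemma \ref{bigorbit}, $G(X/\cE)=M$.

A rational class on $X^n$ that is not a Hodge class is not fixed by $M$. By Lemma \ref{orbits}, its orbit has dimension at least $m-2$. If it were a Grothendieck class over $K$, Theorem \ref{orbit} would give $\trdeg K\geq m-1$, contrary to Lemma \ref{moduli}.
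\end{proof}

For a $K3$ surface as in (2), the Hodge conjecture for products of $K3$ surfaces announced in \cite{OA3} then yields $GPC^j(X^n/K)$ for all $j$ and $n$.

\section{Arbitrary smooth projective varieties}

\subsection{Descent of Grothendieck classes to $\Qb$}

\begin{theorem}\label{descent}
Let $X$ be a smooth projective variety over a field $K$ with $K\cap\cE=\Qb$, and let $\beta\in H^{2k}_\Gr(X/K)$. Let $(S,s)$ be a spread over $\Qb$ that induces $X/K$, and let $G=G(X/\Qb)$. One of the following holds.
\begin{enumerate}
\item $\trdeg K\geq\dim G\beta+1\geq3$.
\item The class $\beta$ is the value at $s$ of a horizontal section defined over $\Qb$. The value of this section at any point of $S(\Qb)$ is a Grothendieck class over $\Qb$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{same}, $G=G(X/\cE)$. If $G$ moves $\beta$, then $K\not\subset\cE$, and (1) follows from Theorem \ref{orbit} and Lemma \ref{orbits}.

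Otherwise $\beta$ extends to a rational horizontal section. By (M2), this section is $\sum x_i\alpha_i$, where the $\alpha_i$ are linearly independent horizontal sections over $\Qb$ and $x_i\in\C$. Evaluation at $s$ shows that $x_i\in K$. Evaluation at a point of $S(\Qb)$ shows that $x_i\in\cE$, by Lemma \ref{countable}. So $x_i\in\Qb$.
\end{proof}

\begin{corollary}\label{two}
Suppose that $K\cap\cE=\Qb$ and $\trdeg K\leq2$. Then $GPC^1(X/K)$ holds for every product $X$ of curves, abelian varieties and hyperk\"ahler varieties with $b_2\geq4$ over $K$, and $GPC^2(X/K)$ holds for every smooth cubic fourfold $X$ over $K$.
\end{corollary}

\begin{proof}
Choose a spread all of whose fibres are of the same kind as $X$. Every Grothendieck class $\beta$ falls under case (2) of the theorem. By \cite{BC}, its transport to a fibre over $\Qb$ is algebraic. By (M3), $\beta$ is a Hodge class, hence algebraic.
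\end{proof}

\subsection{Counterexamples}

Theorem \ref{degone}(2) shows that the hypothesis $K\cap\cE=\Qb$ cannot be omitted from Corollary \ref{two}. The bound $2$ cannot be raised either, even if $\cE$ is enlarged. Moreover Corollary \ref{minimal}(1) does not extend to abelian varieties.

\begin{proposition}\label{examples}
Let $E\subset\C$ be any countable algebraically closed field.
\begin{enumerate}
\item There are a field $K$ with $\trdeg K=3$ and $K\cap E=\Qb$, and an abelian surface over $K$, for which $GPC^1$ fails.
\item There is a complex abelian fourfold with no model over $E$ for which $GPC^1$ fails over a minimal field of definition.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $E$ is period-closed. Let $C_t$ denote an elliptic curve with invariant $t$. Choose $t\notin E$, and a nonzero element $\beta$ of trace zero in
$$\End H^1(C_t,\Q)\subset H^2(C_t^2,\Q(1)).$$
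It is not a Hodge class, since $C_t$ has no complex multiplication. Let $K$ be the algebraic closure of the field generated over $\overline{\Q(t)}$ by the de Rham coordinates of $\beta$. The trace and determinant of $\beta$ are rational, so $\trdeg K\leq3$. On the other hand $G(C_t^2/E)=SL_2$, and Theorem \ref{orbit} gives $\trdeg_EEK\geq3$. Hence $\trdeg K=3$ and $K\cap E=\Qb$, which proves (1).

For (2), complete $t$ to a transcendence basis $(t,u,v)$ of $K$, and take $C_t^2\times C_u\times C_v$. Every algebraically closed field of definition of this fourfold contains $t$, $u$ and $v$, hence $K$.
\end{proof}

\subsection{Consequences of (P)}\label{andre}

For $X$ over $K$, let $K(\mathrm{per}\,X)$ be the field generated over $K$ by the entries of the comparison isomorphism of $H^\bullet(X)$, in a de Rham basis over $K$ and a rational Betti basis.

\begin{theorem}\label{gen}
Assume {\rm(P)}. Let $X$ be a smooth projective variety over a field $K$ with $K\cap\cE=\Qb$.
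\begin{enumerate}
\item If $\trdeg K\leq2$, then $H^{2k}_\Gr(X/K)$ consists of Hodge classes for every $k$. In particular $GPC^1(X/K)$ holds.
\item We have $\trdeg K(\mathrm{per}\,X)\geq\dim\MT(X)$, with strict inequality if $K\neq\Qb$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{descent} and (M3), we may assume that $K=\Qb$. Let $\Pi$ be the comparison isomorphism. A nonzero Grothendieck class gives a nonzero de Rham class $\alpha$ over $\Qb$ and a nonzero rational class $\beta$ with $\Pi(\alpha)\wedge\beta=0$. This is an algebraic condition on $\Pi$ over $\Qb$. By (P), the line $\Q\beta$ is stable under $\MT(X)$, so $\beta$ is a Hodge class.

(2) For $K=\Qb$ this follows directly from (P), so let $K\neq\Qb$. Put $G=G(X/\Qb)=G(X/\cE)$. A Betti basis of $H^\bullet(X)$ is a single rational class in a direct sum of cohomology groups, and its stabilizer in $G$ is trivial. Theorem \ref{orbit}, applied to this class, gives
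\begin{equation}\label{moving}
\trdeg_\cE\cE K(\mathrm{per}\,X)\geq\dim G+1.
\end{equation}

Take a spread $(S,s)$ over $\Qb$ that induces $X/K$. Since $G$ is reductive, it is the pointwise stabilizer of its space of invariants $U$ in some tensor construction on $H^\bullet(X,\Q)$. By (M3), $U$ is a Hodge structure that is constant along $S$. The kernel of $\MT(X)\to\MT(U)$ lies in $G$, so
$$\dim\MT(U)\geq\dim\MT(X)-\dim G.$$

Let $\Pi_U$ be the matrix that expresses a basis of horizontal sections over $\Qb$ in a rational basis of $U$. Evaluation at $s$ shows that its entries lie in $K(\mathrm{per}\,X)$. Evaluation at a point $y\in S(\Qb)$ shows that they lie in $\cE$. The group $\MT(\cX_y)$ maps onto $\MT(U)$, so (P) for $\cX_y$ shows that the $\Qb$-Zariski closure of $\Pi_U$ contains $\MT(U)\Pi_U$. Hence
$$\trdeg\bigl(\cE\cap K(\mathrm{per}\,X)\bigr)\geq\dim\MT(X)-\dim G.$$
Adding this to \eqref{moving} proves the theorem.
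\end{proof}

\end{document}
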